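\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On the first Steklov eigenvalue of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 30J10, 30C15}

\begin{document}

\begin{abstract}
We prove that, for every sufficiently large $n$, the regular $n$-gon is the unique maximizer of the first nonzero Steklov eigenvalue among convex $n$-gons of given perimeter. To each polygon we attach a polynomial of Hermite--Biehler type and a Blaschke product of degree $n$. The latter carries the eigenfunction of the regular polygon to the given polygon without changing its Dirichlet integral. The comparison of boundary norms then follows from the positivity of an explicit weight on the disc.
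\end{abstract}
\maketitle

\section{Introduction}

The \emph{first Steklov eigenvalue} of a bounded Lipschitz domain $\Omega$ in the plane is
\[
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|\nabla u|^2\,dx\,dy}{\int_{\partial\Omega}|u|^2\,ds}\;;\;
u\in H^1(\Omega),\ u|_{\partial\Omega}\ne0,\ \int_{\partial\Omega}u\,ds=0\right\}.
\]
Its product with the perimeter $L(\Omega)$ is invariant under similarities. Weinstock \cite{We} proved that $\sigma_1L\le2\pi$ for simply connected domains, with equality for the disc. The polygonal analogue of his theorem is the conjecture that, among convex $n$-gons, $\sigma_1L$ is largest for the regular $n$-gon $\Pi_n$. In this paper we prove the conjecture for all large $n$.

Problems of this type go back to P\'olya and Szeg\H{o} \cite{PS}. The problem for the logarithmic capacity was solved by Solynin and Zalgaller \cite{SZ}; for the Dirichlet eigenvalue see Bogosel and Bucur \cite{BB}. For the Steklov eigenvalue, the conjecture is supported by numerical optimization \cite{DNS}. (See \cite{GP,CGGS} for surveys of the Steklov problem.) Cheng, Gui, Hu, Li and Yao \cite{CGHLY} described $\sigma_1(\Pi_n)$ by an operator of Toeplitz type, obtained its asymptotic expansion, and showed that $\sigma_1(\Pi_n)L(\Pi_n)$ increases with $n$. These results compare regular polygons with one another. To our knowledge, the comparison with all convex $n$-gons has not been established for any $n$. Asymptotic formulas cannot give it, since competitors come arbitrarily close to $\Pi_n$.

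Our starting point is an idea of Suzuki \cite{Su}. He attaches to a self-reciprocal polynomial, written as a trigonometric polynomial $A$, the function $A+iA'$. It belongs to the Hermite--Biehler class exactly when the zeros of the polynomial are simple and unimodular, and this turns a statement about zeros into the positivity of a weight, the Hamiltonian of a canonical system. We apply the construction to the polynomial whose zeros are the prevertices of a polygon, weighting the zeros by the exterior angles. The resulting Blaschke product $\Theta$ is known in the theory of convex maps \cite{CDO}. We use it as a substitute for the rotational symmetry that a general polygon lacks, in the spirit of Dubinin's dissymmetrization \cite{Du}.

\medskip

The first result of this paper is the conjecture for large $n$, with its case of equality (Theorem \ref{thm_1}). The second result is the inequality behind it: under arclength, the boundary values of $\Theta$ are least concentrated near $1$ for the regular polygon (Theorem \ref{thm_2}). Related extremal properties of equally spaced points were proved recently by Bezrukov \cite{Be} and Zhang \cite{Zh}, and \cite{Zh} also uses Blaschke products and an identity of Hardy--Bergman type. In our problem the measure on the circle itself depends on the polygon.

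Both results are stated in Section \ref{sec_2}. Section \ref{sec_3} reviews finite Blaschke products. Section \ref{sec_4} states two identities, valid for every $n\ge3$, which are proved in Section \ref{sec_5}. We prove Theorem \ref{thm_2} in Section \ref{sec_6} and Theorem \ref{thm_1} in Section \ref{sec_7}. Small $n$ and nonconvex polygons are not covered; we comment on them in Section \ref{sec_8}.

\section{Results I: Two extremal properties of the regular polygon}\label{sec_2}

Let $\D$ be the unit disc and $T$ the unit circle. We write $\int_T$ for the mean value over $T$, and $dm$ for the area measure with $m(\D)=1$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(T)$, and $H^2$ is the Hardy space. Throughout,
\[
n\ge3,\qquad \e=1/n,\qquad h_0(w)=(1-w)^{-\e}.
\]

\subsection{Polynomials attached to a polygon}\label{sec_2_1}

Let $f$ map $\D$ conformally onto a convex $n$-gon $\Omega$. The Schwarz--Christoffel formula reads
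\begin{equation}\label{def_h}
f'=f'(0)\,h^2,\qquad h(z)=\prod_{k=1}^n(1-\bar\zeta_kz)^{-\lambda_k}.
\end{equation}
Here $\zeta_k\in T$ are the prevertices and $2\pi\lambda_k$ are the exterior angles. Thus $0<\lambda_k<1/2$, $\sum\lambda_k=1$, and $h\in H^2$. Define
\[
P(z)=\prod_{k=1}^n(1-\bar\zeta_kz),\qquad
E(z)=P(z)\sum_{k=1}^n\frac{\lambda_k}{1-\bar\zeta_kz},\qquad
\Theta=1-\frac PE .
\]
If the angles are equal, then $E=P-zP'/n$. This is the function $A+iA'$ of \cite[Lemma 4.1]{Su} in the multiplicative variable, up to normalization.

\begin{lemma}\label{lem_theta}
The polynomial $E$ has no zeros in $\overline\D$. The function $\Theta$ is a Blaschke product of degree $n$ with $\Theta(0)=0$ and $\Theta^{-1}(1)=\{\zeta_1,\dots,\zeta_n\}$, and
\begin{equation}\label{ode}
(1-\Theta)\,zh'=\Theta h .
\end{equation}
\end{lemma}

\begin{proof}
The rational function $E/P=1+zh'/h$ has degree $n$, has simple poles at the $\zeta_k$, and equals $1$ at the origin. Its real part is larger than $1/2$ in $\D$ and equals $1/2$ on $T\setminus\{\zeta_k\}$. All assertions follow.
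\end{proof}

For a regular polygon with centre $f(0)$ we have, after a rotation, $h=h_0(z^n)$ and $\Theta=z^n$.

\subsection{The first result}

\begin{theorem}\label{thm_1}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, every convex $n$-gon $\Omega$ satisfies
\[
\sigma_1(\Omega)L(\Omega)\le\sigma_1(\Pi_n)L(\Pi_n).
\]
Equality holds if and only if $\Omega$ is regular.
\end{theorem}

The proof is effective, but we have not computed $n_0$. Together with the asymptotics of $\sigma_1(\Pi_n)$ (cf.\ \cite{CGHLY}), the theorem gives the sharp defect in Weinstock's inequality for convex polygons.

\begin{corollary}\label{cor_1}
The supremum of $\sigma_1L$ over convex $n$-gons is $2\pi\bigl(1-2\zeta(3)n^{-3}+O(n^{-4})\bigr)$.
\end{corollary}

Both statements are proved in Section \ref{sec_7}.

\subsection{The second result}

Let $a(w)=\sum_{j\ge1}a_jw^j$ with $a_j\ge0$ and $a(1)<\infty$. Put
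\begin{equation}\label{def_Delta}
\gamma=\frac{1}{\|h_0\|^2}\int_T(\re a)\,|h_0|^2,\qquad
\Delta=\int_T\bigl(\re a(\Theta)-\gamma\bigr)|h|^2 .
\end{equation}
Since $|h|^2$ is proportional to the density of arclength, $\Delta$ compares the mean of $\re a(\Theta)$ over $\partial\Omega$ with the same mean for the regular polygon.

\begin{theorem}\label{thm_2}
For every $\Lambda\ge1$ there is $n(\Lambda)$ with the following property. Suppose that $n\ge n(\Lambda)$ and
\[
a_1\ge a_2\ge\cdots\ge0,\qquad 0<a(1)\le\Lambda a_1 .
\]
Then $\Delta\ge0$ for every conformal map of $\D$ onto a convex $n$-gon. Equality holds only if the polygon is regular.
\end{theorem}

This is proved in Section \ref{sec_6}.

\section{Finite Blaschke products}\label{sec_3}

We collect the standard facts that are used below; see \cite{CMR} for the operator $S$. Let $\Theta$ be a Blaschke product of degree $n$ with $\Theta(0)=0$. On $T$ we have $z\Theta'/\Theta=|\Theta'|>0$, and
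\begin{equation}\label{orth}
\int_T\Theta^j=\delta_{j,0},\qquad \int_T|\Theta'|\,\Theta^j=n\,\delta_{j,0}\qquad(j\in\Z).
\end{equation}
Hence $G\mapsto G(\Theta)$ is an isometry of $L^2(T)$ and of $H^2$. Let $S$ be its adjoint on $H^2$. Then $\|S\|=1$, $S(G(\Theta))=G$ and $Su(0)=u(0)$. Moreover
\begin{equation}\label{adj}
\langle G(\Theta),u\rangle=\langle G,Su\rangle\qquad(G\in L^2(T),\ u\in H^2),
\end{equation}
because both sides vanish when $G$ is a negative power of $w$. Taking the Cauchy kernel for $G$ and computing residues, we obtain
\begin{equation}\label{S}
Su(w)=\sum_{\Theta(z)=w}\frac{w\,u(z)}{z\,\Theta'(z)}
\end{equation}
at every regular value $w\in\D\setminus\{0\}$.

The following two formulas are checked on Taylor coefficients. If $v,u\in H^2$, $v(0)=0$ and $v\overline{u'}$ is integrable on $\D$, then
\begin{equation}\label{HB}
\langle v,u\rangle=\int_\D\frac{v}{z}\,\overline{u'}\,dm .
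\end{equation}
If $u=\sum u_jz^j$ and $M\ge1$, then
\begin{equation}\label{LP}
\int_\D(1-|z|^M)|u'|^2dm=\sum_{j\ge1}\frac{jM}{2j+M}|u_j|^2\ge\frac13\sum_{j\ge1}\min(j,M)|u_j|^2 .
\end{equation}

Finally, the operator
\[
Vu(w)=\int_0^w\frac{u(\xi)}{1-\xi}\,d\xi
\]
replaces Taylor coefficients by their Ces\`aro means. By Hardy's inequality, $\|V\|\le2$ on $H^2$. Note that $h_0=1+\e Vh_0$.

\section{Results II: Two identities attached to a convex polygon}\label{sec_4}

In this section $n\ge3$ is arbitrary, and $h$ and $\Theta$ are as in Section \ref{sec_2_1}.

\subsection{The identity for the Dirichlet integral}

For a function $\psi$ on $T$ put $D(\psi)=\sum_j|j||\hat\psi(j)|^2$. The harmonic extension of $\psi$ has Dirichlet integral $2\pi D(\psi)$. By \eqref{def_h} and conformal invariance,
\begin{equation}\label{RQ}
\frac{\sigma_1(\Omega)L(\Omega)}{2\pi}
=\min\left\{\frac{D(\psi)\,\|h\|^2}{\int_T|\psi|^2|h|^2}\;;\;0\ne\psi\in H^{1/2}(T),\ \int_T\psi|h|^2=0\right\}.
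\end{equation}

\begin{theorem}\label{thm_3}
If $X=\sum_{k\in\Z}x_kw^k\in H^{1/2}(T)$, then
\[
D\bigl(zX(\Theta)\bigr)=\sum_{k\in\Z}|1+kn|\,|x_k|^2 .
\]
In particular, the left-hand side does not depend on the polygon.
\end{theorem}

\subsection{The identity for the boundary norm}\label{sec_4_2}

Write $h_0=\sum_{m\ge0}b_mw^m$ and $1/h_0=1-\sum_{k\ge1}p_kw^k$. Then
\[
b_0=1,\qquad \e=b_1>b_2>\cdots>0,\qquad p_1>p_2>\cdots>0,\qquad\sum p_k=1 .
\]
For $l\ge1$ define
\begin{align*}
A_l(w)&=(l-\e)w^l-2\e\sum_{j=1}^{l-1}w^j,\\
C_l(w)&=\e\sum_{j=1}^{l-1}w^j+\sum_{i\ge1}\Bigl(\sum_{m=0}^{l-1}(l-m)\,b_m\,p_{i+l-m}\Bigr)w^i .
\end{align*}

\begin{lemma}\label{lem_c}
Let $a$ be as in \eqref{def_Delta}. There are $q_l\ge0$ such that
\[
a=\sum_{l\ge1}q_lA_l,\qquad Q:=\sum_{l\ge1}lq_l\le\frac{a(1)}{1-2\e}.
\]
The function $c=\sum_lq_lC_l=\sum_{j\ge1}c_jw^j$ satisfies
\[
2\e Q\ge c_1\ge c_2\ge\cdots\ge0,\qquad c(1)\le(1+\e)Q .
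\]
\end{lemma}

\begin{proof}
By induction, $w^j$ is a nonnegative combination of $A_1,\dots,A_j$. Summing these representations with the weights $a_j$ gives $q_l\ge0$ with $\sum q_lA_l(1)=a(1)$. Since $A_l(1)\ge(1-2\e)l$, the bound for $Q$ follows. The coefficients of $A_l$ have absolute sum at most $2l$, so the rearrangement is legitimate.

The coefficients of $C_l$ are nonnegative and nonincreasing, because $p_k$ decreases. From $h_0\cdot(1/h_0)=1$ we get $\sum_{m\le l}b_mp_{l+1-m}=b_{l+1}\le\e$. So the first coefficient of $C_l$ is at most $\e+l\e\le2\e l$. The tail $p_K^*=\sum_{k>K}p_k$ is the coefficient of $w^K$ in $(1-w)^{\e-1}$. Hence $\sum_{m\le l}b_mp^*_{l-m}=1$, and $C_l(1)\le\e l+l$.
\end{proof}

Next we define
\begin{equation}\label{def_r}
t=1+\e VSh,\qquad r=h-t(\Theta),\qquad \tau=t-h_0,\qquad d=h-h_0(\Theta)=r+\tau(\Theta).
\end{equation}
These functions lie in $H^2$, and $r(0)=d(0)=0$. We have $\tau=\e VSd$, so that
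\begin{equation}\label{tau}
\|\tau\|\le2\e\|d\|,\qquad \|d\|\le\frac{\|r\|}{1-2\e}.
\end{equation}
For a bounded holomorphic function $e$ on $\D$ with $e(0)=0$, put
\[
K_e(w)=\frac{(1-w)\,e(w)}{w}.
\]

\begin{theorem}\label{thm_4}
With this notation, $\gamma=\e\sum_lq_l$, and
\begin{align}
\Delta&=\int_\D\re K_a(\Theta)\,|h'|^2dm-\gamma\|h\|^2\label{id_1}\\
&=\int_\D\re K_{a+c}(\Theta)\,|r'|^2dm+\re\langle a(\Theta)d,\tau(\Theta)\rangle-\gamma\|d\|^2-\re\langle c(\Theta)d,r\rangle .\label{id_2}
\end{align}
\end{theorem}

Every term of \eqref{id_2} is quadratic in quantities that vanish for the regular polygon. This is what allows us to treat polygons arbitrarily close to it.

\section{Proof of Theorems \ref{thm_3} and \ref{thm_4}}\label{sec_5}

Let $N=-i\,d/d\theta$ on $T$.

\subsection{Proof of Theorem \ref{thm_3}}

By approximation we may assume that $X$ is a finite sum. Put
\[
\psi_+=\sum_{k\ge0}x_kz\Theta^k,\qquad \psi_-=\sum_{k<0}x_kz\Theta^k .
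\]
The function $\psi_+$ has only positive frequencies. For $k<0$, the function $z\Theta^k$ is the conjugate on $T$ of the holomorphic function $\Theta^{|k|}/z$. So $\psi_-$ has no positive frequencies, and
\[
D(\psi_++\psi_-)=\langle N\psi_+,\psi_+\rangle-\langle N\psi_-,\psi_-\rangle .
\]
Now $N(z\Theta^k)=(1+k|\Theta'|)z\Theta^k$. By \eqref{orth}, $\langle N(z\Theta^k),z\Theta^l\rangle=(1+kn)\delta_{k,l}$, and the theorem follows. \hfill$\Box$

\subsection{Preparations}

\begin{proposition}\label{prop_1}
Let $e$ be bounded and holomorphic in $\D$ with $e(0)=0$. Then
\[
\langle e(\Theta)h,h\rangle=\int_\D K_e(\Theta)|h'|^2dm,\qquad
\langle e(\Theta)h,r\rangle=\int_\D K_e(\Theta)|r'|^2dm .
\]
\end{proposition}

\begin{proof}
We first check convergence. Let $\lambda=\max\lambda_k<1/2$. Since $\Theta'\ne0$ on $T$, the quantity $|1-\Theta(z)|$ is comparable on $\overline\D$ to the distance from $z$ to $\{\zeta_k\}$. Hence $h=O(|1-\Theta|^{-\lambda})$, and $Sh=O(|1-w|^{-\lambda})$ by \eqref{S}. It follows that $h'$, $(t\circ\Theta)'$ and $r'$ are all $O(|1-\Theta|^{-1-\lambda})$. As $K_e(w)=O(|1-w|)$ and $1+2\lambda<2$, the area integrals below converge absolutely.

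By \eqref{HB} and \eqref{ode}, for $u=h$ or $u=r$,
\[
\langle e(\Theta)h,u\rangle=\int_\D e(\Theta)\frac hz\,\overline{u'}\,dm=\int_\D K_e(\Theta)\,h'\,\overline{u'}\,dm .
\]
This proves the first formula. By \eqref{ode} and \eqref{S},
\[
\sum_{\Theta(z)=w}\frac{h'(z)}{\Theta'(z)}=\frac{Sh(w)}{1-w}=n\,t'(w),
\qquad\text{so that}\qquad
\sum_{\Theta(z)=w}\frac{r'(z)}{\Theta'(z)}=0 .
\]
The change of variable $w=\Theta(z)$ therefore gives
\[
\int_\D K_e(\Theta)\,(t\circ\Theta)'\,\overline{r'}\,dm
=\int_\D K_e(w)\,t'(w)\,\overline{\sum_{\Theta(z)=w}\frac{r'(z)}{\Theta'(z)}}\;dm(w)=0 .
\]
Since $h'=(t\circ\Theta)'+r'$, the second formula follows.
\end{proof}

\begin{proposition}\label{prop_2}
Put $F_l=2(\re A_l-\e)$ on $T$. Then $\int_TF_l|h_0|^2=0$. Moreover, if $\delta\in H^2$, $\delta(0)=0$ and $\rho=\delta-\e V\delta$, then
\begin{equation}\label{lin}
\langle F_lh_0,\delta\rangle=\langle(A_l+C_l)h_0,\rho\rangle .
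\end{equation}
\end{proposition}

\begin{proof}
Let $w=e^{i\theta}$ and $s_l=w^l-w^{-l}$. The function $s_l|h_0|^2$ is absolutely continuous on $T$. From $|h_0|^2=|2\sin(\theta/2)|^{-2\e}$ and
\[
\sin l\theta\,\cot(\theta/2)=1+2\sum_{j=1}^{l-1}\cos j\theta+\cos l\theta
\]
we obtain $N(s_l|h_0|^2)=F_l|h_0|^2$. This proves the first assertion.

Since $\|\e V\|<1$, the map $\delta\mapsto\rho$ is an automorphism of $wH^2$. Both sides of \eqref{lin} are continuous, so we may assume that $\rho$ is a polynomial. Then $\delta=h_0\kappa$, where $\kappa(0)=0$ and $\kappa'=\rho'/h_0$. In particular $\kappa\in C^1(\overline\D)$. Integration by parts gives
\[
\langle F_lh_0,\delta\rangle=\langle N(s_l|h_0|^2),\kappa\rangle
=\langle s_l|h_0|^2,w\kappa'\rangle=\langle s_lh_0,w\rho'\rangle .
\]
The part of $s_lh_0$ with nonnegative frequencies is $s_lh_0+\sum_{m<l}b_mw^{m-l}$. Hence the last expression is the pairing, coefficient by coefficient, of $\rho$ with
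\[
G_l=w\frac{d}{dw}\Bigl(s_lh_0+\sum_{m=0}^{l-1}b_mw^{m-l}\Bigr).
\]
Using $h_0'=\e h_0/(1-w)$, we find
\[
\frac{G_l}{h_0}=l(w^l+w^{-l})-\e\sum_{j=1-l}^{l}w^j-\frac1{h_0}\sum_{m=0}^{l-1}(l-m)b_mw^{m-l}.
\]
The left-hand side is holomorphic in $\D$ and vanishes at $0$. So it equals the sum of the terms on the right with positive powers of $w$. This sum is $A_l+C_l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_4}}

By Lemma \ref{lem_c} and the first assertion of Proposition \ref{prop_2}, we have $\gamma=\e\sum q_l$. Thus $F:=\re a-\gamma$ satisfies $2F=\sum q_lF_l$, with uniform convergence. Formula \eqref{id_1} is the first formula of Proposition \ref{prop_1} with $e=a$.

To prove \eqref{id_2}, substitute $h=h_0(\Theta)+d$ in \eqref{def_Delta}. Since $\int_TF|h_0|^2=0$, \eqref{adj} gives
\[
\Delta=\re\langle2Fh_0,Sd\rangle+\re\langle a(\Theta)d,d\rangle-\gamma\|d\|^2 .
\]
By \eqref{def_r}, $Sd-\e VSd=Sd-\tau=Sr$. Apply Proposition \ref{prop_2} with $\delta=Sd$, and put $e=a+c$. Then
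\begin{align*}
\langle2Fh_0,Sd\rangle&=\langle eh_0,Sr\rangle=\langle e(\Theta)h_0(\Theta),r\rangle\\
&=\langle e(\Theta)h,r\rangle-\langle a(\Theta)d,r\rangle-\langle c(\Theta)d,r\rangle .
\end{align*}
The second formula of Proposition \ref{prop_1} and the relation $d-r=\tau(\Theta)$ now yield \eqref{id_2}. \hfill$\Box$

\section{Proof of Theorem \ref{thm_2}}\label{sec_6}

We normalize $a_1=1$ and assume $n\ge4$. By Lemma \ref{lem_c} we have $Q\le2\Lambda$. Hence
\begin{equation}\label{bounds}
\|a\|_\infty\le\Lambda,\qquad\gamma\le2\Lambda\e,\qquad\|c\|_\infty\le3\Lambda,\qquad
\|c\|\le\sqrt{c_1c(1)}\le4\Lambda\sqrt\e .
\end{equation}
Fix an integer $M\ge(72\Lambda)^2$. In this section, ``large'' means large in terms of $\Lambda$ only. We suppose that $\Delta\le0$ and show, in three steps, that the polygon is regular and $\Delta=0$.

\medskip
\textbf{Step 1.} The weights in Theorem \ref{thm_4} are positive. Indeed, if $e=\sum_{j\ge1}e_jw^j$ has summable nonincreasing coefficients, then
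\[
K_e(w)=\sum_{j\ge1}(e_j-e_{j+1})(1-w^j),\qquad\text{so}\qquad\re K_e(w)\ge e_1(1-|w|).
\]
This applies to $a$ and, by Lemma \ref{lem_c}, to $a+c$. Therefore
\begin{equation}\label{pos}
\re K_a(w)\ge1-|w|,\qquad\re K_{a+c}(w)\ge1-|w| .
\end{equation}

\textbf{Step 2.} We show that $\Theta$ is small away from $T$. By the Schwarz lemma, $|\Theta(z)|\le|z|$. So \eqref{id_1}, \eqref{pos}, and \eqref{LP} with exponent $1$ give
\[
0\ge\Delta\ge\tfrac13\|h-1\|^2-\gamma\bigl(1+\|h-1\|^2\bigr).
\]
For large $n$ we have $\gamma\le1/6$, and hence $\|h-1\|^2\le6\gamma\le12\Lambda\e$.

On the disc $|z|\le2^{-1/M}$, both $|h-1|$ and $|h'|$ are at most $\|h-1\|$ times a constant depending only on $M$. Since $\Theta=zh'/(h+zh')$, we get $|\Theta|\le1/2$ on this disc for large $n$. On the annulus $2^{-1/M}\le|z|\le1$, the maximum principle then gives $|\Theta(z)|\le|z|^M$. Consequently
\begin{equation}\label{small}
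1-|\Theta(z)|\ge\tfrac12(1-|z|^M)\qquad(z\in\D).
\end{equation}

\textbf{Step 3.} Write $r=\sum_{j\ge1}r_jz^j$ and put
\[
G=\sum_{j\ge1}\min(j,M)|r_j|^2\ge\|r\|^2 .
\]
By \eqref{pos}, \eqref{small} and \eqref{LP}, the first term of \eqref{id_2} is at least $G/6$.

By \eqref{tau}, $\|d\|\le2\sqrt G$ and $\|\tau\|\le4\e\sqrt G$. So, by \eqref{bounds}, the second and third terms of \eqref{id_2} are each at most $8\Lambda\e G$ in absolute value.

For the last term, write $r=r_{\le M}+r_{>M}$, according to whether $j\le M$ or $j>M$. We have $\|r_{\le M}\|_\infty\le\sqrt{MG}$ and $\|r_{>M}\|\le\sqrt{G/M}$. Since $\|c(\Theta)\|=\|c\|$,
\[
|\langle c(\Theta)d,r\rangle|\le\|d\|\bigl(\|c\|\,\|r_{\le M}\|_\infty+\|c\|_\infty\|r_{>M}\|\bigr)
\le\Lambda\Bigl(8\sqrt{\e M}+\frac6{\sqrt M}\Bigr)G .
\]
As $6\Lambda/\sqrt M\le1/12$, we arrive at
\[
0\ge\Delta\ge\Bigl(\frac1{12}-16\Lambda\e-8\Lambda\sqrt{\e M}\Bigr)G .
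\]
The factor in parentheses is positive for large $n$. Hence $G=0$ and $\Delta=0$.

By \eqref{tau} it follows that $d=0$, that is, $h=h_0(\Theta)$. Substituting this in \eqref{ode}, we get $z\Theta'=n\Theta$. Thus $\Theta=\beta z^n$ with $|\beta|=1$. Then $f'=f'(0)(1-\beta z^n)^{-2/n}$, and the polygon is regular. \hfill$\Box$

\section{Proof of Theorem \ref{thm_1} and Corollary \ref{cor_1}}\label{sec_7}

In this section $n$ is large and all implied constants are absolute.

\subsection{The regular polygon}

Put $\omega=|h_0|^2/\|h_0\|^2$. Its Fourier coefficients satisfy $\omega_0=1$ and $\omega_{-k}=\omega_k$. The relations $\int_TF_l\,\omega=0$ of Proposition \ref{prop_2} give $(k-\e)\omega_k=(k-1+\e)\omega_{k-1}$ for $k\ge1$. Hence $\omega_k$ is positive and decreasing for $k\ge0$, and
\begin{equation}\label{omega}
\omega_k=\frac\e k\exp\bigl(O(\e\log2k)\bigr)\quad(k\ge1),\qquad\|\omega-1\|=O(\e).
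\end{equation}
For $X=\sum x_kw^k$ put $d_k=|1+kn|$ and
\[
\mu=\inf_{X\ne0}\frac{\sum_kd_k|x_k|^2}{\int_T|X|^2\omega}.
\]
The choice $X=1$ shows that $\mu\le1$. The reduction in the next lemma is of the kind used in \cite{CGHLY}.

\begin{lemma}\label{lem_reg}
We have $\sigma_1(\Pi_n)L(\Pi_n)=2\pi\mu$.
\end{lemma}

\begin{proof}
By \eqref{omega} and the embedding $H^{1/2}(T)\subset L^4(T)$,
\begin{equation}\label{sob}
\int_T|X|^2\omega\le\|X\|^2+\|\omega-1\|\,\|X\|_{L^4}^2\le\frac32\sum_k(1+|k|)|x_k|^2 .
\end{equation}
In \eqref{RQ} take $h=h_0(z^n)$. Both quadratic forms split according to the residue class $j$ of the frequency modulo $n$, and the constraint affects only the class $j=0$. By conjugation it suffices to consider $\psi=z^jX(z^n)$ with $0\le j\le n/2$.

For $j=1$ the infimum is $\mu$. For $j\ge2$ we have $|j+kn|\ge2(1+|k|)$, so the quotient is at least $4/3$ by \eqref{sob}. For $j=0$ the constraint and \eqref{sob} give
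\[
\int_T|X|^2\omega\le\int_T|X-x_0|^2\omega\le3\sum|k||x_k|^2,
\]
so the quotient is at least $n/3$.
\end{proof}

\begin{lemma}\label{lem_X}
The infimum $\mu$ is attained at a function $X$ with $x_0=1$, $x_k\ge0$ and
\[
s:=\sum_{k\ne0}x_k=O(\e^2).
\]
On $T$ we have $|X|^2=a_0+2\re a$, where $a=\sum_{j\ge1}a_jw^j$ satisfies the hypotheses of Theorem \ref{thm_2} with an absolute constant $\Lambda$.
\end{lemma}

\begin{proof}
Consider the Hilbert space of sequences with squared norm $\sum d_k|x_k|^2$. The form $\int_T|X|^2\omega$ is represented on it by the operator
\[
(Jx)_k=\frac{(\omega*x)_k}{d_k}.
\]
This operator is positive, and it is compact because $H^{1/2}(T)$ embeds compactly in $L^4(T)$. Its largest eigenvalue is $1/\mu$. Since all $\omega_k$ are positive, replacing $x_k$ by $|x_k|$ yields a corresponding eigenvector whose entries are all positive. Let $\mathbf 1_0$ be the unit sequence at $k=0$. It is not orthogonal to this eigenvector. Hence $(\mu J)^\nu\mathbf 1_0$ converges, as $\nu\to\infty$, to a nonzero eigenvector $x$.

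\emph{Monotonicity.} Call a nonnegative sequence unimodal if it is nondecreasing for $k\le0$ and nonincreasing for $k\ge0$. We claim that $J$ preserves unimodality. By decomposition into level sets, it suffices to treat the indicator function of an interval $[-p,q]$ containing $0$. Its convolution with $\omega$ is $y_k=\sum_{j=k-q}^{k+p}\omega_j$.

If $k\ge q$, then $y_{k+1}\le y_k$. If $0\le k<q$, then $y_{k+1}-y_k\le\omega_{k+1}$ and $y_k\ge\omega_0+\cdots+\omega_k\ge(k+1)\omega_{k+1}$. Arguing in the same way for negative indices, we obtain
\[
\frac{y_{\pm(k+1)}}{y_{\pm k}}\le\frac{k+2}{k+1}\le\frac{d_{\pm(k+1)}}{d_{\pm k}}\qquad(k\ge0).
\]
The second inequality holds because $n\ge3$. This proves the claim. So $x$ is unimodal, and we normalize $x_0=1$.

The level sets of $x$ are nested intervals. For two nested intervals $I$ and $I'$, the cardinality of $I\cap(I'-j)$ is nonincreasing in $j\ge0$. Hence $a_j=\sum_kx_kx_{k+j}$ is nonincreasing in $j\ge0$.

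\emph{Size.} Since $X$ and $\omega$ lie in $L^4(T)$, the sequence $d_kx_k=\mu(\omega*x)_k$ is square summable. So $s<\infty$. We write the eigenvalue equation as
\begin{equation}\label{eig}
(d_k-\mu)\,x_k=\mu\,\bigl((\omega-1)X\bigr)^{\wedge}(k).
\end{equation}
For $k\ne0$ we have $d_k-\mu\ge n|k|/2$. The Cauchy--Schwarz inequality and \eqref{omega} give $s=O(\e^2(1+s))$, and hence $s=O(\e^2)$.

The equation for $k=0$ reads
\begin{equation}\label{mu}
\frac1\mu=1+\sum_{k\ne0}\omega_kx_k ,
\end{equation}
so $\mu\ge1/2$. It follows that
\[
a_1\ge x_1\ge\frac{\mu\,\omega_1}{n+1}\ge\frac{\e^2}4,\qquad
a(1)=\sum_{k<l}x_kx_l\le s+s^2=O(\e^2).\qedhere
\]
\end{proof}

\subsection{Choice of the conformal map}

Let $X$ be as in Lemma \ref{lem_X}. It is continuous, and $|X-1|\le s\le1/4$. We now use the centre of mass argument of Szeg\H{o} \cite{Sz} and Weinstock \cite{We}.

\begin{lemma}\label{lem_centre}
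Every convex $n$-gon admits a conformal map from $\D$ for which $\int_TzX(\Theta)|h|^2=0$.
\end{lemma}

\begin{proof}
Fix one map $f$. For $p\in\D$ put $\phi_p(z)=(z+p)/(1+\bar pz)$, and let $h_p$ and $\Theta_p$ be attached to $f\circ\phi_p$. Normalized arclength on $\partial\Omega$ does not depend on $p$. Therefore
\[
\Phi(p):=\frac{\int_TzX(\Theta_p)|h_p|^2}{\|h_p\|^2}
=\frac1{\|h\|^2}\int_T\phi_p^{-1}\cdot X(\Theta_p\circ\phi_p^{-1})\,|h|^2 .
\]
The prevertices depend continuously on $p$. By Lemma \ref{lem_theta}, so do the values of $\Theta_p$ on $T$. Thus $\Phi$ is continuous.

On $T$, the function $\phi_p^{-1}(\zeta)+p=\zeta(1-|p|^2)/(1-\bar p\zeta)$ is bounded by $2$. It tends to $0$ almost everywhere when $p$ tends to a point of $T$. Since $|X-1|\le1/4$, we get $|\Phi(p)+p|\le1/2$ on a circle $|p|=R$ with $R$ close to $1$. So $\Phi$ has winding number $1$ on this circle, and it vanishes somewhere inside.
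\end{proof}

\subsection{Proof of Theorem \ref{thm_1}}

Choose the map of Lemma \ref{lem_centre}. Then $\psi=zX(\Theta)$ is admissible in \eqref{RQ}. Put $I=\int_T|X|^2\omega$, so that $I=a_0+2\gamma$. By Theorem \ref{thm_3} and \eqref{def_Delta},
\[
D(\psi)=\sum_kd_kx_k^2=\mu I,\qquad\int_T|\psi|^2|h|^2=I\,\|h\|^2+2\Delta .
\]
By \eqref{RQ} and Lemma \ref{lem_reg},
\[
\sigma_1(\Omega)L(\Omega)\le\sigma_1(\Pi_n)L(\Pi_n)\cdot\frac{I\,\|h\|^2}{I\,\|h\|^2+2\Delta}.
\]
By Lemma \ref{lem_X} and Theorem \ref{thm_2}, $\Delta>0$ unless $\Omega$ is regular. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor_1}}

We have $(\omega-1)X=(\omega-1)+(\omega-1)(X-1)$, and the last term has norm $O(\e^3)$. Also $\mu=1+O(\e^2)$ by \eqref{mu}, and $d_k-\mu=n|k|(1+O(\e))$ for $k\ne0$. Inserting \eqref{eig} in \eqref{mu} and using \eqref{omega}, we obtain
\[
\frac1\mu-1=\e\,(1+O(\e))\sum_{k\ne0}\frac{\omega_k^2}{|k|}+O(\e^5)=2\zeta(3)\e^3+O(\e^4).
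\]
The corollary follows from Theorem \ref{thm_1} and Lemma \ref{lem_reg}. \hfill$\Box$

\section{Concluding remarks}\label{sec_8}

Two problems are left open by our argument.

\medskip

(1) We have not proved the conjecture for $3\le n<n_0$. Theorems \ref{thm_3} and \ref{thm_4}, and the positivity \eqref{pos} of the weights, hold for every $n\ge3$. Large $n$ is used essentially in Section \ref{sec_6}, where the first term of \eqref{id_2} has to dominate the other three. Small $n$ would require much sharper estimates of these terms.

\medskip

(2) Convexity enters through Lemma \ref{lem_theta}. At a reflex vertex the weight $\lambda_k$ is negative, and $E$ is no longer of Hermite--Biehler type. Theorem \ref{thm_3} holds for every Blaschke product of degree $n$ that vanishes at the origin, so the test functions remain available. We do not know how to choose the Blaschke product for a nonconvex polygon.

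\end{document}
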